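\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lam}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\ab}{\bar{\alpha}}
\DeclareMathOperator{\codeg}{codeg}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of exact values for unbalanced\\ Zarankiewicz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zarankiewicz number $Z_{2,t}(m,n)$ is the largest size of a bipartite graph with $m$ vertices on one side and $n$ on the other in which no two of the $m$ vertices have $t$ common neighbours. For large $m$ and arbitrary $t \geq 2$, Chen, Horsley and Mammoliti found this number for almost every $n=\Theta(tm^2)$. We give a short proof of their theorem, which also slightly enlarges its range. The upper bounds come from a single count, and the same count supplies the parameters of the extremal examples. Each example is obtained by completing a hypergraph of bounded degree. The only result we quote is the decomposition theorem for dense simple graphs on which the original proof also rests.
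\end{abstract}

\section{Introduction}\label{S:intro}

Given positive integers $s$, $t$, $m$ and $n$, consider bipartite graphs with a part $X$ of size $m$ and a part $Y$ of size $n$ in which no $s$ vertices of $X$ have $t$ common neighbours. Zarankiewicz \cite{Zar} asked how many edges such a graph can have. We write $Z_{s,t}(m,n)$ for the answer.

We take $s=2$ and $t=\lam+1$, where $\lam \geq 1$. \v{C}ul\'{\i}k \cite{Cul} settled the case $n \geq \lam\binom{m}{2}$. For smaller $n$ of the same order of magnitude, the answer is governed by the functions
\begin{align*}
A^k_\lam(m,n) &= \tfrac{k+1}{2}n+\tfrac{\lam}{k}\tbinom{m}{2},\\
B^k_\lam(m,n) &= \tfrac{\lam(m-1)-\rho}{k-1}m+\tfrac{k+1}{k^2-1-\rho}\left(n\tbinom{k}{2}-\lam\tbinom{m}{2}+\tfrac{\rho k m}{k+1}\right),
\end{align*}
where $k \geq 2$ is an integer and $\rho$ is the remainder of $\lam(m-1)$ on division by $k-1$. Both are upper bounds, the first by Roman \cite{Rom} and the second by Chen, Horsley and Mammoliti \cite{CHM}.

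\begin{theorem}[\cite{CHM,Rom}]\label{T:upper}
If $k$, $\lam$, $m$ and $n$ are positive integers and $k \geq 2$, then $Z_{2,\lam+1}(m,n) \leq \min\{A^k_\lam(m,n),B^k_\lam(m,n)\}$.
\end{theorem}

The main theorem of \cite{CHM} says that, for large $m$, these bounds give the exact answer outside some intervals of bounded length. To state it, define $\alpha \in \{0,\ldots,k-2\}$ and $\beta \in \{0,\ldots,k-1\}$ by $\lam(m-1) \equiv \alpha \pmod{k-1}$ and $\lam(m-1) \equiv -\beta \pmod{k}$, and put
\[
n^-=\left(\lam\tbinom{m}{2}+\beta m\right)/\tbinom{k+1}{2}, \qquad
n^+=\left(\lam\tbinom{m}{2}-\tfrac{\alpha k}{k+1}m\right)/\tbinom{k}{2}.
\]

\begin{theorem}[{\cite[Theorem 1.3]{CHM}}]\label{T:main}
For each integer $k \geq 2$ there is an $M=M(k)$ such that, whenever $m>M$ and $\lam$ and $n$ are positive integers,
\[
Z_{2,\lam+1}(m,n)=
\begin{cases}
\lfloor B^{k+1}_\lam(m,n)\rfloor & \text{if } \lam\binom{m}{2}/\binom{k+1}{2} \leq n \leq n^- -4(k+2)(k+3),\\[1.5mm]
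\lfloor A^{k}_\lam(m,n)\rfloor & \text{if } n^- +4\bigl(\frac{k^2}{\lam}+1\bigr) \leq n \leq n^+ -4\bigl(\frac{k(k-1)}{\lam}+1\bigr),\\[1.5mm]
\lfloor B^{k}_\lam(m,n)\rfloor & \text{if } n^+ +4(k-2)(k-1) \leq n \leq \lam\binom{m}{2}/\binom{k}{2}.
\end{cases}
\]
\end{theorem}

We give a simpler proof of both theorems, with the same constants and with $M$ independent of $\lam$. It also shows that the middle interval extends down to $n^-$ when $\beta \neq 0$ and up to $n^+$ when $\alpha \neq 0$. There are three main simplifications.
\begin{itemize}
\item The bound $B^k_\lam$ is a weighted mean of $A^k_\lam$ and a multiple of $m$. This gives a direct proof of Theorem~\ref{T:upper}, and it gives integer parameters for the extremal examples without rounding the optimum of a linear program.
\item One construction covers the whole middle interval, where \cite{CHM} uses three. We build a hypergraph of bounded degree, complete it with edges of one size, and trade as many of these as necessary for edges of a second size.
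\item Because we only ever complete hypergraphs of bounded degree, the passage from $\lam=1$ to arbitrary $\lam$ takes one pass through the layers of a multigraph. The auxiliary graphs this needs, and the hypergraphs to be completed, all come from one short augmenting argument.
\end{itemize}

The classical bound for the Zarankiewicz problem is that of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST}. Guy \cite{Guy} found $Z_{2,2}(m,n)$ for most $n \geq \frac{1}{3}\binom{m}{2}$. Chen, Horsley and Mammoliti \cite{CHM2} later closed the gaps near $n=\frac{1}{3}\binom{m}{2}$ for $\lam=1$ and large $m$, using among other things the designs of Colbourn, Rosa and Stinson \cite{CRS}. Davies, Gill and Horsley \cite{DGH} extended the bounds $B^k_\lam$ to $s>2$, and Sadhu \cite{Sad} found congruence obstructions to attaining Roman's bound in that setting.

Our argument owes a good deal to \cite{CHM}. From there we take the plan of placing a few edges carefully and decomposing what is left, the notion of deficiency in Section~\ref{S:upper}, and the table of degrees in Section~\ref{S:B}. The device of decomposing into a disjoint union of cliques, one of which can be broken up in two ways, is used there for the central part of the middle interval, and is related to the method of Caro and Yuster \cite{CY}. Sparse cores, dense decompositions and trades are also combined by Lebedev \cite{Leb} for an augmented version of the problem. Further debts are noted where they arise, with results of \cite{CHM} numbered as in its arXiv version. No result of \cite{CHM} is assumed.

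Section~\ref{S:upper} proves Theorem~\ref{T:upper}, and Section~\ref{S:prelim} contains the two lemmas used in our constructions. We attain $\lfloor A^k_\lam(m,n)\rfloor$ in Section~\ref{S:A} and $\lfloor B^k_\lam(m,n)\rfloor$ in Section~\ref{S:B}, which ends with the proof of Theorem~\ref{T:main}. Section~\ref{S:conc} has some closing remarks.

\section{Preliminaries and upper bounds}\label{S:upper}

A \emph{hypergraph} $H$ is a finite set of vertices together with a multiset of subsets of it, called edges, which we allow to be empty. It is \emph{$\ell$-uniform} if all edges have size $\ell$. A \emph{multigraph} is a $2$-uniform hypergraph, and a \emph{graph} is a multigraph with no repeated edges. We write $e(H)$ for the number of edges, $\deg_H(x)$ for the number containing $x$, and $\codeg_H(x,y)$ for the number containing both $x$ and $y$. The \emph{total degree} of $H$ is the sum of its edge sizes, and the \emph{load} of a vertex $x$ is
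\[\sum_{y \neq x}\codeg_H(x,y)=\sum_{E \ni x}(|E|-1).\]
We call $H$ \emph{$\lam$-linear} if $\codeg_H(x,y) \leq \lam$ for all distinct $x$ and $y$. Regarding the neighbourhoods of the vertices in $Y$ as edges on $X$, we see that $Z_{2,\lam+1}(m,n)$ is the greatest total degree of a $\lam$-linear hypergraph with $m$ vertices and $n$ edges.

\begin{definition}
When $k$, $\lam$, $m$ and $n$ are understood, we write $A=A^k_\lam(m,n)$ and $B=B^k_\lam(m,n)$, and define integers $c$ and $\ab \geq 1$ by
\[\lam(m-1)=(k-1)c+\alpha, \qquad \ab=k-1-\alpha.\]
\end{definition}

Substituting for $A$ and $c$ gives $k(k-1)(A-cm)=(k+1)\bigl(n\binom{k}{2}-\lam\binom{m}{2}\bigr)+\alpha km$, so that
\[B-cm=\frac{k(k-1)}{k(k-1)+\ab}\,(A-cm).\]
Thus $B$ is a weighted mean of $A$ and $cm$, and for any real number $z$,
\begin{equation}\label{E:mean}
z \leq B \quad\Longleftrightarrow\quad \ab(z-cm) \leq k(k-1)(A-z).
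\end{equation}
We also use the identities
\begin{equation}\label{E:id}
kA=\tbinom{k+1}{2}n+\lam\tbinom{m}{2} \qquad\text{and}\qquad \tbinom{i}{2}=ki-\tbinom{k+1}{2}+\tbinom{k+1-i}{2},
\end{equation}
where $\binom{j}{2}$ means $j(j-1)/2$, which is nonnegative for every integer $j$.

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Let $H$ be $\lam$-linear with $m$ vertices, $n$ edges and total degree $z$. The \emph{deficiency} of an edge $E$ is $\max\{k-|E|,0\}$. Let $\tau$ be the sum of all the deficiencies. Since $\sum_E\binom{|E|}{2} \leq \lam\binom{m}{2}$, \eqref{E:id} gives
\begin{equation}\label{E:roman}
k(A-z) \geq \sum_E\tbinom{k+1-|E|}{2} \geq \tau.
\end{equation}
In particular $z \leq A$.

Let $\tau_x$ be the sum of the deficiencies of the edges containing $x$. The load of $x$ is at least $(k-1)\deg_H(x)-\tau_x$ and at most $(k-1)c+\alpha$, so $\tau_x \geq (k-1)(\deg_H(x)-c)-\alpha$. It follows that $\tau_x \geq \ab(\deg_H(x)-c)$ if $\deg_H(x) \geq c+1$, and this inequality is trivial otherwise. An edge of positive deficiency has at most $k-1$ vertices, so
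\[(k-1)\tau \geq \sum_x\tau_x \geq \ab(z-cm).\]
Together with \eqref{E:roman} and \eqref{E:mean}, this shows that $z \leq B$.
\end{proof}

Our extremal hypergraphs will have $n_i$ edges of size $i$ for $i \in \{k-1,k,k+1\}$, and will fall $d$ short of covering $\lam\binom{m}{2}$ pairs. All these numbers are determined by the total degree and $n_{k-1}$.

\begin{lemma}\label{L:counts}
Given integers $z$ and $n_{k-1}$, put
\[n_{k+1}=z-kn+n_{k-1}, \qquad n_k=n-n_{k-1}-n_{k+1}, \qquad d=k(A-z)-n_{k-1}.\]
These are integers satisfying $\sum n_i=n$, $\sum in_i=z$ and, for every $p$,
\begin{align}
\textstyle\sum\tbinom{i}{2}n_i &= \lam\tbinom{m}{2}-d, \label{E:pairs}\\
\textstyle\sum i(i-p)n_i &= \lam m(m-1)-(p-1)z-2d. \label{E:loads}
\end{align}
\end{lemma}

\begin{proof}
The first two sums are immediate. By \eqref{E:id}, $kA$ is an integer and $\sum\binom{i}{2}n_i=kz-\binom{k+1}{2}n+n_{k-1}=\lam\binom{m}{2}-d$. Doubling this and subtracting $(p-1)\sum in_i$ gives \eqref{E:loads}.
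\end{proof}

\section{Preliminaries for Theorem~\ref{T:main}}\label{S:prelim}

We write $H \uplus J$ for the hypergraph having the edges of both $H$ and $J$, with multiplicities added. The \emph{$\lam$-defect} of a $\lam$-linear hypergraph $H$ is the multigraph on the same vertices in which each pair $xy$ has multiplicity $\lam-\codeg_H(x,y)$. If $H$ has $m$ vertices, then the degree of $x$ in the $\lam$-defect is $\lam(m-1)$ minus its load in $H$.

Let $F$ be a graph with at least two edges and no isolated vertices, and let $\gcd(F)$ be the greatest common divisor of its degrees. A multigraph $G$ is \emph{$F$-divisible} if $e(F)$ divides $e(G)$ and $\gcd(F)$ divides every degree of $G$. An \emph{$F$-decomposition} of $G$ is a partition of its edges into copies of $F$. The following theorem of Glock, K\"uhn, Lo, Montgomery and Osthus is our only external tool.

\begin{theorem}[{\cite[Corollary 1.6(i)]{GKLMO}}]\label{T:dense}
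For each such $F$ there is a $\gamma>0$ such that, for all large $m$, every $F$-divisible graph with $m$ vertices and minimum degree at least $(1-\gamma)m$ has an $F$-decomposition.
\end{theorem}

Our first lemma produces hypergraphs with prescribed degrees. It is essentially \cite[Lemma 3.5]{CHM}, where a hypergraph given by the Gale--Ryser theorem is repaired by exchanging vertices between edges. We use a similar exchange to augment a partial solution, which leaves nothing to repair.

\begin{lemma}\label{L:degrees}
Let $\lam,r \geq 1$ and $\ell \geq 2$ be integers and let $J$ be a $\lam$-linear multigraph on a set $V$. Let $r_x \in \{0,\ldots,r\}$ and $(\ell-1)r_x+\deg_J(x) \leq \Delta$ for each $x \in V$, and suppose that $\sum_x r_x=\ell N$ for an integer
\[N \geq 2r(1+\Delta/\lam)-1.\]
Then there is an $\ell$-uniform hypergraph $H$ on $V$ with degrees $r_x$ such that $H \uplus J$ is $\lam$-linear.
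\end{lemma}

\begin{proof}
Consider hypergraphs $H$ on $V$ with exactly $N$ edges, each of size at most $\ell$, such that $H \uplus J$ is $\lam$-linear and $\deg_H(x) \leq r_x$ for all $x$. Taking $N$ empty edges gives one. Choose one of greatest total degree. If this is $\ell N$ we are done, so suppose not. Then there are an edge $E$ with $|E|<\ell$ and a vertex $x$ with $\deg_H(x)<r_x$.

For $v \in V$, let $U_v$ consist of $v$ and the vertices $w$ with $\codeg_{H \uplus J}(v,w)=\lam$. Then $|U_v| \leq q$, where $q=1+\Delta/\lam$. At most $qr-1$ edges of $H$ meet $U_x$, because $\deg_H(x)<r$. The set $U=\bigcup_{v \in E}U_v$ has at most $(\ell-1)q$ vertices, so it contains at most $(\ell-1)qr/\ell<qr$ edges of $H$ of size $\ell$. As $N \geq 2qr-1$, some edge $E'$ of $H$ misses $U_x$ and is not an $\ell$-subset of $U$.

If $|E'|<\ell$, add $x$ to $E'$. Otherwise choose $y \in E' \setminus U$, move $y$ from $E'$ to $E$, and add $x$ to $E'$. In either case no codegree rises by more than $1$, and those that rise were less than $\lam$. Edge sizes remain at most $\ell$, and the only degree to change is that of $x$, which rises by $1$. This contradicts the choice of $H$.
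\end{proof}

Our second lemma completes hypergraphs of bounded load. It takes the place of the more general Lemmas 3.3 and 3.4 of \cite{CHM}. The adjustment of degrees modulo $2e(F)\gcd(F)$ and the greedy removal of copies of $F$ both occur in the first of these.

\begin{lemma}\label{L:complete}
For each $F$ and $\Delta$ there is an $M=M(F,\Delta)$ with the following property, for every $\lam \geq 1$. If $J$ is a $\lam$-linear hypergraph on $m>M$ vertices with all loads at most $\Delta$, and its $\lam$-defect $G$ is $F$-divisible, then $G$ has an $F$-decomposition.
\end{lemma}

\begin{proof}
Let $F$ have $f$ vertices and put $g=2e(F)\gcd(F)$. Write $G=L_1 \uplus \cdots \uplus L_\lam$, where the layer $L_i$ is the graph of pairs with codegree less than $i$ in $J$. Each vertex has at most $\Delta$ non-neighbours in each layer. We deal with the layers in order, ensuring that on reaching $L_i$ the unused edges of the earlier layers form a graph $R$ of maximum degree at most $g$. Initially $R$ has no edges.

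First we use up $R$. For each edge $xy$ of $R$ in turn, choose $f-2$ further vertices, called \emph{helpers}, so that every pair of the $f$ vertices other than $xy$ is an unused edge of $L_i$. Remove a copy of $F$ on these vertices consisting of the edge $xy$ of $R$ and edges of $L_i$. During this step we allow each vertex to be a helper at most $fg$ times. Since $e(R) \leq gm/2$, fewer than $m/2$ vertices ever reach this limit. Each vertex lies in at most $(f+1)g$ of the copies, so it always has at most $\Delta'=\Delta+f(f+1)g$ non-neighbours in the unused part of $L_i$. Hence the helpers can be chosen one at a time, provided $m/2>f(\Delta'+1)$.

Let $L'$ be what remains of $L_i$. If $i=\lam$, then $L'$ is $G$ with some copies of $F$ removed. It is therefore $F$-divisible, and Theorem~\ref{T:dense} finishes the proof.

If $i<\lam$, choose $r_x \in \{1,\ldots,g\}$ with $r_x \equiv \deg_{L'}(x) \pmod{g}$ for each vertex $x$. The sum of the $r_x$ is even and at least $m$. For large $m$, Lemma~\ref{L:degrees}, applied with $\lam=1$ and $\ell=2$ to the complement of $L'$, gives a subgraph $R'$ of $L'$ with degrees $r_x$. All degrees of $L'-R'$ are multiples of $g$, so this graph is $F$-divisible, and Theorem~\ref{T:dense} decomposes it. We pass to the next layer with $R'$ in place of $R$.

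Every requirement on $m$ depended only on $F$ and $\Delta$.
\end{proof}

\section{Achieving \texorpdfstring{$\lfloor A^k_\lam(m,n)\rfloor$}{the floor of A}}\label{S:A}

From now on, ``large'' and ``bounded'' refer to constants depending only on $k$. In this section the edges have sizes $k$ and $k+1$. We place some edges of the size that covers fewer pairs, so as to meet the divisibility conditions for the other size. The remaining edges of the first size come from copies of a clique that can be decomposed into either size.

\begin{lemma}\label{L:A}
Fix $k \geq 2$, let $m$ be large, and let $\lam$ and $n$ be positive integers with $n^- \leq n \leq n^+$. If $\alpha=0$ suppose also that $n \leq n^+-4(\frac{k(k-1)}{\lam}+1)$, and if $\beta=0$ suppose also that $n \geq n^-+4(\frac{k^2}{\lam}+1)$. Then $Z_{2,\lam+1}(m,n)=\lfloor A \rfloor$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:counts} with $z=\lfloor A \rfloor$ and $n_{k-1}=0$, noting that $0 \leq d \leq k-1$. By Theorem~\ref{T:upper}, it is enough to find a $\lam$-linear hypergraph on $V=\{1,\ldots,m\}$ with $n_k$ edges of size $k$ and $n_{k+1}$ of size $k+1$.

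\smallskip\noindent\textbf{Parameters.}
Write $\{k,k+1\}=\{p,\ell\}$ so that $\binom{\ell}{2}n_\ell \leq \binom{p}{2}n_p$, and let $\e=\ell-p \in \{1,-1\}$. Put $\sigma=\alpha$ if $p=k$ and $\sigma=\beta$ if $p=k+1$. Then $0 \leq \sigma \leq p-2$ and $\lam(m-1)=(p-1)b+\e\sigma$ for an integer $b$. Setting $s_0=\e(bm-z)$, we can rewrite \eqref{E:loads} as
\[\ell n_\ell=\sigma m+(p-1)s_0-2\e d.\]
As a function of $n$, $A$ has gradient $\frac{k+1}{2}$. It takes the value $bm$ at $n^+$ if $p=k$ and at $n^-$ if $p=k+1$. So our hypotheses give $s_0 \geq 0$ in all cases, and $s_0 \geq 2(k+1)>2d$ if $\sigma=0$.

By Theorem~\ref{T:dense} we can fix an $h>k$, depending only on $k$, such that $h \equiv 1 \pmod{k(k^2-1)}$ and $K_h$ can be decomposed both into copies of $K_k$ and into copies of $K_{k+1}$. Let $P=\binom{h}{2}/\binom{k}{2}$ and let $j$ be the least nonnegative integer for which $s=s_0-jP$ is at most $m$. Thus either $j=0$ or $s>m-P$, and in both cases $s \geq 0$, with $s \geq 2d$ if $\sigma=0$. Put $N=n_\ell-j\binom{h}{2}/\binom{\ell}{2}$. Since $(p-1)(\ell-1)=k(k-1)$,
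\begin{equation}\label{E:N}
\ell N=\sigma m+(p-1)s-2\e d.
\end{equation}

\smallskip\noindent\textbf{The core.}
Let $D$ be a graph on $V$ consisting of $d$ disjoint edges covering $\{1,\ldots,2d\}$, and define
\[
r_x=\begin{cases}
\sigma+(p-1)-\e\deg_D(x) & \text{if } x \leq s,\\
\sigma-\e\deg_D(x) & \text{if } x>s.
\end{cases}
\]
Then $0 \leq r_x \leq 2k$, and $\sum_x r_x=\ell N$ by \eqref{E:N}. We claim that Lemma~\ref{L:degrees} gives an $\ell$-uniform hypergraph $H$ with these degrees such that $H \uplus D$ is $\lam$-linear. If $\sigma \geq 1$ or $j \geq 1$, this is clear because $\ell N \geq m-P-2k$ is large. Otherwise $\sigma=0$ and $N=n_\ell$, and we check the condition on $N$ directly.
\begin{itemize}
\item If $p=k$, we can take $r=k-1$ and $\Delta=k(k-1)$, and
\[n_{k+1}>A-kn-1=\tfrac{k-1}{2}(n^+-n)-1 \geq 2r(1+\Delta/\lam)-1.\]
\item If $p=k+1$, we can take $r=k+1$ and $\Delta=k^2$, and
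\[n_k \geq (k+1)n-A=\tfrac{k+1}{2}(n-n^-) \geq 2r(1+\Delta/\lam).\]
\end{itemize}

\smallskip\noindent\textbf{Completing the core.}
The load of $x$ in $H \uplus D$ is bounded, and it equals
\[(\ell-1)r_x+\deg_D(x) \equiv \e r_x+\deg_D(x) \equiv \e\sigma \equiv \lam(m-1) \pmod{p-1}.\]
So all degrees in the $\lam$-defect $G$ of $H \uplus D$ are multiples of $p-1$. Let $F$ be the disjoint union of $K_h$ and $K_p$, so that $\gcd(F)=p-1$. We have $j\binom{h}{2} \leq \binom{\ell}{2}n_\ell \leq \binom{p}{2}n_p$, and so \eqref{E:pairs} gives
\begin{equation}\label{E:G}
e(G)=\tbinom{p}{2}n_p+j\tbinom{h}{2} \geq 2j\tbinom{h}{2} \geq j\,e(F).
\end{equation}
Both $e(G)$ and $e(F)$ are multiples of $\binom{p}{2}$, and each vertex has boundedly many non-neighbours in $G$. We can therefore remove fewer than $e(F)$ vertex-disjoint copies of $K_p$ from $G$ to leave exactly $e(F)\lfloor e(G)/e(F)\rfloor$ edges. What is left is $F$-divisible and is the $\lam$-defect of a hypergraph of bounded load. By Lemma~\ref{L:complete} it decomposes into copies of $F$, and by \eqref{E:G} there are at least $j$ of them.

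We have now decomposed $G$ into copies of $K_p$ and at least $j$ copies of $K_h$. Decompose exactly $j$ copies of $K_h$ into copies of $K_\ell$, and the others into copies of $K_p$. Adding the vertex sets of all the resulting cliques to $H$ as edges gives a $\lam$-linear hypergraph. It has $N+j\binom{h}{2}/\binom{\ell}{2}=n_\ell$ edges of size $\ell$ and, by \eqref{E:G}, $n_p$ edges of size $p$.
\end{proof}

\section{Achieving \texorpdfstring{$\lfloor B^k_\lam(m,n)\rfloor$}{the floor of B}}\label{S:B}

If the total degree is $cm+s$, then the proof of Theorem~\ref{T:upper} forces a total deficiency of at least $\ab s/(k-1)$. We use the fewest edges of size $k-1$ that this allows. The degrees we prescribe follow the pattern in \cite[Lemma 5.1]{CHM}.

\begin{lemma}\label{L:B}
Fix $k \geq 3$, let $m$ be large, and let $\lam$ and $n$ be positive integers with $\alpha \neq 0$ and
\[n^+ +4(k-2)(k-1) \leq n \leq \left(\lam\tbinom{m}{2}+\ab m\right)/\tbinom{k}{2}-4(k+1)(k+2).\]
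Then $Z_{2,\lam+1}(m,n)=\lfloor B \rfloor$.
\end{lemma}

\begin{proof}
Note that $1 \leq \alpha,\ab \leq k-2$. Let $z=\lfloor B \rfloor=cm+s$. As a function of $n$, $B-cm$ has gradient at least $k/2$, vanishes at $n^+$ and equals $m$ at $(\lam\binom{m}{2}+\ab m)/\binom{k}{2}$. Hence
\begin{equation}\label{E:s}
s \geq 2k(k-1)(k-2) \qquad\text{and}\qquad m-s \geq 2k(k+1)(k+2).
\end{equation}
Let $n_{k-1}=\lceil \ab s/(k-1) \rceil$, and define $n_k$, $n_{k+1}$ and $d$ as in Lemma~\ref{L:counts}. By Theorem~\ref{T:upper}, it is enough to find a $\lam$-linear hypergraph on $m$ vertices with $n_i$ edges of size $i$ for $i \in \{k-1,k,k+1\}$.

\smallskip\noindent\textbf{Parameters.}
Applying \eqref{E:mean} to $z$ and to $z+1$ gives
\[\frac{\ab s}{k-1} \leq k(A-z) < k+\frac{\ab(s+1)}{k-1}.\]
The middle term is the integer $n_{k-1}+d$, so $0 \leq d \leq k$. Define $t \in \{0,\ldots,k-2\}$ by the first equation below. The second is then \eqref{E:loads} with $p=k$.
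\begin{equation}\label{E:sums}
(k-1)n_{k-1}=\ab s+t, \qquad (k+1)n_{k+1}=\alpha(m-s)+t-2d.
\end{equation}

\smallskip\noindent\textbf{The core.}
By \eqref{E:s}, a set $V$ of $m$ vertices has disjoint subsets $S$, $T$ and $W$ of sizes $s$, $t$ and $2d$. Let $D$ consist of $d$ disjoint edges covering $W$. For $i \in \{k-1,k+1\}$ we seek an $i$-uniform hypergraph $H_i$ on $V$ with the following degrees. By \eqref{E:sums}, it will have $n_i$ edges.
\[
\begin{array}{c|cccc}
 & S & T & W & \text{elsewhere}\\ \hline
H_{k-1} & \ab & 1 & 0 & 0\\
H_{k+1} & 0 & \alpha+1 & \alpha-1 & \alpha
\end{array}
\]
We obtain both from Lemma~\ref{L:degrees} with $\lam=1$.
\begin{itemize}
\item For $H_{k-1}$, let the edges of $J$ be all pairs in $T$. We can take $r=\ab$ and $\Delta=(k-2)^2$, because $(k-2)+(t-1) \leq 2k-5 \leq (k-2)^2$. By \eqref{E:s},
\[n_{k-1} \geq 2\ab k(k-2) \geq 2r(1+\Delta).\]
\item For $H_{k+1}$, take $J=D$, $r=\alpha+1$ and $\Delta=k(\alpha+1)$. Since $(\alpha+1)^2 \leq \alpha k+1$, we have $r(1+\Delta) \leq (k-1)+k(\alpha k+1) \leq \alpha k(k+2)-1$. By \eqref{E:s} and \eqref{E:sums},
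\[n_{k+1}>2\alpha k(k+2)-2 \geq 2r(1+\Delta).\]
\end{itemize}
A pair covered by both $H_{k-1}$ and $H_{k+1} \uplus D$ would lie in $T$, and $H_{k-1}$ covers no such pair. So $C=H_{k-1} \uplus H_{k+1} \uplus D$ is $1$-linear.

\smallskip\noindent\textbf{Completing the core.}
The load of $x$ in $C$ is bounded. Modulo $k-1$ it is $\deg_{H_{k+1}}(x)-\deg_{H_{k-1}}(x)+\deg_D(x)$, which equals $-\ab=\alpha-(k-1)$ on $S$ and $\alpha$ at every other vertex. So all degrees in the $\lam$-defect of $C$ are multiples of $k-1$, and by \eqref{E:pairs} this defect has $\binom{k}{2}n_k$ edges. Lemma~\ref{L:complete} decomposes it into $n_k$ copies of $K_k$. Adding their vertex sets to $H_{k-1} \uplus H_{k+1}$ as edges gives the required hypergraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:A} covers the middle interval.

If $\alpha \neq 0$, then $k \geq 3$ and, as $\ab \geq 1$ and $m$ is large, the last interval lies within the range of Lemma~\ref{L:B}. If $\alpha=0$, the last interval is empty unless $k=2$, when it consists of $n=\lam\binom{m}{2}$ alone. In that case $B=2n$, which is attained by taking each pair of vertices as an edge $\lam$ times.

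The first interval is empty if $\beta=0$. Otherwise apply Lemma~\ref{L:B} with $k+1$ in place of $k$, so that $\alpha$ and $\ab$ are replaced by $k-\beta \geq 1$ and $\beta$. The range of that lemma then ends at $n^- -4(k+2)(k+3)$ and, as $m$ is large, begins below $\lam\binom{m}{2}/\binom{k+1}{2}$.
\end{proof}

\section{Conclusion}\label{S:conc}

Apart from Theorem~\ref{T:dense}, the proof uses only counting, a greedy choice and one exchange argument. In particular it needs neither the Gale--Ryser theorem nor the factor theorem of Kano and Tokushige, both of which enter the proof in \cite{CHM}. The size of $M(k)$ is still dictated by Theorem~\ref{T:dense}, and we have not tried to estimate it.

The margins in Theorem~\ref{T:main} serve only to ensure that the core has enough vertices and edges to be built. This is why Lemma~\ref{L:A} needs no margin at an end where the relevant residue is nonzero: there the number of edges in the core is linear in $m$. The other margins cannot all be removed. By \cite[Theorem 1.5]{CHM}, Roman's bound fails to be attained for some $n$ near $n^-$ when $\beta=0$, and for certain other such $n$ its attainment is equivalent to the existence of a symmetric design.

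\end{document}
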